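# LP Rounding Survives the Markovian Price of Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the cost or value of each element in a combinatorial optimization problem is produced by a Markov chain whose steps must be paid for. Gupta, Jiang, Scully and Singla showed that greedy ("frugal") algorithms keep their approximation ratios in this model. We show that linear-programming rounding carries over as well.

For minimization, any $\beta$-approximation by independent randomized rounding or threshold rounding gives a $(1+\epsilon)\beta$-approximate adaptive strategy. For prize-collecting problems with subadditive service costs, an *arbitrary* $\alpha$-approximation algorithm gives an $O(\alpha\log\log n)$-approximate strategy. For prize-collecting Steiner tree we improve the known ratio from $3$ to $2.55$.

For maximization, any monotone *offline* contention resolution scheme gives a strategy that loses only an absolute constant factor and respects the commitment constraint. All our reductions run in polynomial time.

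## 1 Introduction

Suppose a utility must bring power to $n$ villages. It can connect any set of them to its grid by building a Steiner tree, and it must install a generator in each of the others. The cost of a generator is uncertain and is learned through a sequence of paid surveys. The utility faces the following question:

> Which surveys should it commission, and in what order, to minimize the expected total cost of the grid, the generators and the surveys?

If surveys were free, one could solve a linear program and round it. When they are not, there are three obstacles.

1. The LP solution depends on *all* the costs, and learning them all is too expensive.
2. For minimization, an LP that only imposes constraints in expectation is too weak. If we need one of $n\ge2$ items, each costing $0$ with probability $1/n$ and $1$ otherwise, this LP has value $0$. Every strategy pays at least $1/4$.
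3. For maximization, rounding usually samples some elements and then discards a few. The inspection of a discarded element is wasted, and this can erase the entire profit.

Gupta, Jiang, Scully and Singla [GJSS19], following Singla [Sin18], avoid these obstacles by transforming *frugal* algorithms, which select elements greedily and irrevocably. To our knowledge, this has remained the only general technique for combinatorial minimization in the model. For maximization they also round an LP, but they require a rounding scheme that already works online.

We overcome the three obstacles directly.

- In §3 we transform **randomized rounding** algorithms for minimization, losing only a factor $1+\epsilon$ (Theorem 3.2). This is the counterpart of the frugal theorem of [GJSS19] for LP rounding.
- In §4 we treat **prize-collecting** problems. An LP-relative $\alpha$-approximation for the service cost gives ratio $1/(1-e^{-1/\alpha})$, up to a factor $1+\epsilon$. For subadditive service costs, *any* algorithm can be used as a black box with an $O(\log\log n)$ loss (Theorem 4.1).
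- In §5 we transform **monotone offline contention resolution schemes** for maximization, losing a factor $21$ and respecting commitment (Theorem 5.2). This gives, for instance, an $O(k)$-approximation for $k$-column-sparse packing programs.

The idea behind the minimization results is to round an LP solution that we never see. Let $Z$ be the LP optimum for the true, hidden surrogate costs. We can sample $Z$ from its posterior distribution, and its posterior mean is again a fractional solution. We first inspect every element that $Z$ would probably use if the element turned out cheap, and charge these inspections to $Z$. Afterwards, each remaining element is cheap much more often than $Z$ uses it. This slack lets us obtain the elements independently, with the probabilities that the rounding asks for.

## 2 The Markovian Price of Information Model

We use the model of [GJSS19].

**Definition 2.1 (Markov system).** A Markov system is a finite Markov chain with a starting state and a set of absorbing *destinations*, at least one of which is reachable from every state. Every other state has a nonnegative *price*, paid for taking a step from it. Every destination has a nonnegative *value*.

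There is a ground set $J$ of $n$ elements with independent Markov systems. A strategy adaptively advances the systems and selects a set $I$ of elements whose systems are at destinations.

**Disutility Minimization (Disutil-Min).** Minimize the expectation of
$$\text{(prices paid)}+\text{(values of the elements in }I)+h(I).$$
Here $h:2^J\to[0,\infty]$ is non-increasing and $h(J)<\infty$. Infeasible sets have $h(I)=\infty$.

**Utility Maximization (Util-Max).** Maximize the expected value of $I$ minus the prices paid, subject to $I\in\mathcal F$ for a downward-closed family $\mathcal F$. A strategy respects *commitment* if, whenever it leaves a system, it irrevocably selects or discards that element.

We write $\mathrm{OPT}$ for the objective of the best strategy, without commitment. The *Free-Info* problem is the deterministic version, with known values and no prices. For $p\ge0$, the random set $R(p)$ contains each $i$ independently with probability $\min(1,p_i)$. We write $w(A)=\sum_{i\in A}w_i$.

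Our minimization strategies estimate some expectations by sampling. This adds an error of $2^{-N}$ to the expected cost, with running time polynomial in $N$ (Appendix A). We suppress this term.

## 3 Adaptive Disutility Minimization via Randomized Rounding

A *relaxation* of $h$ is a convex, non-increasing function $\hat h:[0,1]^J\to[0,\infty]$ with $\hat h(\mathbf 1_I)\le h(I)$ for all $I$. For a covering polytope, $\hat h$ is $0$ inside and $\infty$ outside. We assume that for each $y\ge0$ we can compute, in polynomial time, the value and an optimal solution $z(y)$ of
$$\mathrm{LP}(y)=\min_{z\in[0,1]^J}\ y\cdot z+\hat h(z).$$

**Definition 3.1 (Rounding).** Let $\beta\ge1$. A *$(\beta,\eta)$-rounding* is a polynomial-time computable function $H\ge h$ such that, whenever $\hat h(x)<\infty$, the set $R=R(\beta x)$ satisfies
$$\Pr[H(R)=\infty]\le\eta\qquad\text{and}\qquad \mathbb E\big[H(R)\,\mathbf 1\{H(R)<\infty\}\big]\le\beta\,\hat h(x).$$

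Think of $H(R)$ as the cost of the solution that the rounding algorithm builds from $R$. In Free-Info, repeating until $H(R)<\infty$ gives a $\beta/(1-\eta)$-approximation. Threshold rounding is included, since $R(\beta x)$ contains every $i$ with $x_i\ge1/\beta$.

**Theorem 3.2.** *Let $0<\epsilon\le1/10$. If $h$ has a $(\beta,\eta)$-rounding with $\eta\le\epsilon^2$, then Disutil-Min has a $(1+12\epsilon)\beta$-approximate strategy. It runs in time polynomial in the input size, $\beta$ and $1/\epsilon$.*

**Corollary 3.3.** *Disutil-Min has the following strategies.*

- *For the $k$-edge-connected spanning subgraph problem on $\nu$ vertices, an $O(\log\nu)$-approximation, for every $k$.*
- *For the same problem with $k\ge C\epsilon^{-2}\log(\nu/\epsilon)$, where $C$ is an absolute constant, a strategy that pays at most $(1+12\epsilon)\mathrm{OPT}$ and returns a $(1-\epsilon)k$-edge-connected subgraph.*
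- *For set cover with $m$ items, each in at most $f$ sets, a $(1+12\epsilon)\min\{f,\ln(m/\epsilon^2)\}$-approximation.*

The last bound essentially recovers one from [GJSS19]. In §3.1 we replace the Markov systems by surrogate costs. In §3.2 we describe the screening step, and in §3.3 we prove the theorem.

### 3.1 Grades and Threshold Strategies

Consider playing one system alone, for a prize $\tau$ that is received on selecting the element. The player pays the prices and the value of the destination, and may quit at any time. The *grade* of a state is the infimum of the prizes for which positive expected profit is possible from that state.

The *surrogate cost* $Y_i$ is the largest grade on a complete trajectory of system $i$. It is called the prevailing reward in [GJSS19]. The variables $Y_i$ are independent and nonnegative, and $Y_i$ takes at most one value per state.

To *raise $i$ to $v$* is to advance system $i$ while its current grade is at most $v$, and to select $i$ on reaching a destination of grade at most $v$. This selects $i$ exactly when $Y_i\le v$. We use the standard fair-game property of grades [DTW03; GJSS19, Appendices A and D; CCHS26].

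**Fact 3.4.** *Grades and the distribution of $Y_i$ can be computed in polynomial time. Under any strategy, the expected spending on $i$ (its prices, plus its value if selected) is at least $\mathbb E[Y_i\mathbf 1\{i\text{ is selected}\}]$. Equality holds for the strategy that raises $i$ to a fixed threshold.*

Consequently,
$$\mathrm{OPT}\ \ge\ \mathbb E\Big[\min_I\ Y(I)+h(I)\Big]\ \ge\ \mathbb E[\mathrm{LP}(Y)].\tag{1}$$

Our strategies only raise elements to increasing thresholds, and only record whether each raise selected its element. Call these *threshold strategies*.

**Lemma 3.5.** *If a threshold strategy selects the set $T$, its expected spending on prices and values is $\mathbb E[Y(T)]$.*

*Proof.* Fix $i$, and condition on the strategy's coins and all other trajectories. As long as $i$ is unselected, its sequence of thresholds is determined. So the strategy acts on $i$ exactly as a single raise to the largest of these thresholds would. Apply Fact 3.4. ∎

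From now on we therefore pay $Y_i$ when $i$ is selected, and nothing otherwise. Let $\mathcal H$ denote the current history. Given $\mathcal H$, the $Y_i$ are still independent, each restricted to a known interval. Hence we can sample from their posterior distribution.

### 3.2 Screening Against a Hidden Solution

Let $Z\in[0,1]^J$ be an efficiently computable function of $Y$. For an unselected element $i$ and a value $u$ in its posterior support, put
$$f_i(u)=\Pr[Y_i=u\mid\mathcal H],\qquad a_i(u)=\mathbb E[Z_i\mid\mathcal H,\ Y_i=u].$$

**Algorithm 1: Screen$(\theta,\epsilon)$.**

1. Compute estimates $\hat a_i(u)$ within $\epsilon\theta/2$ of $a_i(u)$.
2. If some unselected $i$ and some $v$ in its support satisfy
$$\sum_{u\le v}f_i(u)\,u\,\big(\hat a_i(u)-(1+\epsilon/2)\theta\big)\ge0,$$
raise $i$ to $v$ and return to Step 1. Otherwise stop.

Each raise selects an element or shrinks its support, so there are polynomially many raises. We may also restrict the procedure to a subset of the elements.

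**Lemma 3.6.** *Let $B$ be the set selected by a call to Screen$(\theta,\epsilon)$.*

*(a) $\mathbb E[Y(B)]\le\frac1\theta\,\mathbb E\big[\sum_{i\in B}Y_iZ_i\big]$.*

*(b) When the call ends, every unselected element $i$ under consideration and every $v$ satisfy*
$$\mathbb E[Z_i\mathbf 1\{Y_i\le v\}\mid\mathcal H]\le(1+\epsilon)\,\theta\,\Pr[Y_i\le v\mid\mathcal H].$$

*Proof.* When $i$ is raised to $v$, the test in Step 2 implies
$$\theta\sum_{u\le v}f_i(u)\,u\ \le\ \sum_{u\le v}f_i(u)\,u\,a_i(u).$$
The sum on the left is the expected payment for this raise. The right side is the conditional expectation of $Y_iZ_i\mathbf 1\{\text{this raise selects }i\}$. Summing over the raises gives (a).

At termination, all the sums in Step 2 are negative. In particular, $0$ is not in the support of $Y_i$. Summation by parts with the positive decreasing weights $1/u$ gives
$$\sum_{u\le v}f_i(u)\big(\hat a_i(u)-(1+\epsilon/2)\theta\big)<0$$
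for every $v$ in the support. Replacing $\hat a_i$ by $a_i$ gives (b). ∎

### 3.3 Designing an Adaptive Strategy Using Randomized Rounding

Let $F_i$ be the posterior distribution function of an unselected $Y_i$. By randomizing between two consecutive thresholds (possibly including "do not raise"), we can select $i$ with any prescribed probability $q$. We call this *raising $i$ to quantile $q$*. Its expected payment is the contribution of the cheapest $q$ fraction of outcomes,
$$C_i(q)=\int_0^\infty(q-F_i(v))^+\,dv.$$

Set $Z=z(Y)$ and $\theta=\frac{1-2\epsilon}{(1+\epsilon)\beta}$. Let $T$ always denote the set selected so far.

**Algorithm 2.** Repeat the following round.

1. Run Screen$(\theta,\epsilon)$.
2. Define the hidden residual cost $\Lambda=\sum_{i\notin T}Y_iZ_i+\hat h(Z)$. Choose $Q$ with
$$\Pr[\Lambda\le Q\mid\mathcal H]\ge1-2\epsilon,\qquad\Pr[\Lambda\ge Q\mid\mathcal H]\ge\epsilon.$$
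Let $G$ be the event $\Lambda\le Q$. Put $x_i=\mathbb E[Z_i\mid G,\mathcal H]$ for $i\notin T$, and $x_i=1$ for $i\in T$.
3. Independently raise each $i\notin T$ to a quantile $q_i\ge0$ with $\beta x_i-\epsilon^4/n\le q_i\le\beta x_i$.
4. If $H(T)\le\beta Q/\epsilon^2$, stop and output $T$.

Conditioning on $G$ is needed because the mean of $\Lambda$ may be dominated by rare outcomes in which many rounds fail. Without it, those outcomes would be charged in every round.

**Lemma 3.7.** *Condition on the history $\mathcal H$ after Step 2 of a round. Then $\beta x_i\le1$ for $i\notin T$, so Step 3 is well defined. The round fails to stop with probability at most $3\epsilon^2$. The expected payment in Step 3, plus the expected value of $H(T)\mathbf 1\{\text{stop}\}$ in Step 4, is at most*
$$\frac1\theta\,\mathbb E[\Lambda\mathbf 1_G\mid\mathcal H]+\beta\epsilon^2Q.$$

*Proof.* We omit $\mathcal H$ from the notation. For $i\notin T$, consider the measure
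$$\mu_i(v)=\beta\,\mathbb E[Z_i\mathbf 1\{Y_i=v\}\mid G],$$
which has total mass $\beta x_i$. By Lemma 3.6(b),
$$\mu_i([0,v])\le\frac{\beta(1+\epsilon)\theta}{1-2\epsilon}F_i(v)=F_i(v).$$
Thus $\beta x_i\le1$ and $\mu_i((v,\infty))\ge(\beta x_i-F_i(v))^+$. Integrating over $v$ gives
$$C_i(q_i)\le C_i(\beta x_i)\le\beta\,\mathbb E[Y_iZ_i\mid G].\tag{2}$$

Since $x\ge\mathbb E[Z\mid G]$ coordinatewise, monotonicity and convexity give
$$\hat h(x)\le\mathbb E[\hat h(Z)\mid G]\le Q.$$
The posterior is a product distribution. So the selected set after Step 3 can be coupled with $R=R(\beta x)$ to agree with probability at least $1-\epsilon^4$. By Markov's inequality, $\Pr[\beta Q/\epsilon^2<H(R)<\infty]\le\epsilon^2$. The round therefore fails with probability at most $\eta+\epsilon^2+\epsilon^4\le3\epsilon^2$.

The same coupling gives
$$\mathbb E[H(T)\mathbf 1\{\text{stop}\}]\le\beta\hat h(x)+\epsilon^4\cdot\frac{\beta Q}{\epsilon^2}\le\beta\,\mathbb E[\hat h(Z)\mid G]+\beta\epsilon^2Q.$$
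Adding (2) for all $i\notin T$ bounds the total by $\beta\,\mathbb E[\Lambda\mid G]+\beta\epsilon^2Q$. Finally, $\beta/\Pr[G]\le1/\theta$. ∎

**Proof of Theorem 3.2.** Let $L=\mathrm{LP}(Y)=Y\cdot Z+\hat h(Z)$. Let $t^*$ be the last round. Write $\Lambda_t,Q_t,G_t$ for the quantities in round $t$, and set $Q_t=0$ for $t>t^*$. Let $B$ be the set of all elements selected by screening. By Lemmas 3.5–3.7, the expected disutility is at most
$$\frac1\theta\,\mathbb E\Big[\sum_{i\in B}Y_iZ_i+\sum_{t\le t^*}\Lambda_t\mathbf 1_{G_t}\Big]+\beta\epsilon^2\sum_t\mathbb E[Q_t].\tag{3}$$

Every element of $B$ is already selected when $\Lambda_{t^*}$ is defined. Hence $\sum_{i\in B}Y_iZ_i+\Lambda_{t^*}\le L$.

Each earlier round is a failed round and contributes $\Lambda_t\mathbf 1_{G_t}\le Q_t$. By Lemma 3.7, these contributions have total expectation at most $3\epsilon^2\sum_t\mathbb E[Q_t]$. Since $\beta\le1/\theta$, the expression (3) is at most
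$$\frac1\theta\Big(\mathbb E[L]+4\epsilon^2\sum_t\mathbb E[Q_t]\Big).$$

It remains to bound the $Q_t$. The events $\{t^*=t,\ \Lambda_t\ge Q_t\}$ are disjoint, and on the $t$-th of them $L\ge Q_t$. Given the history after Step 2 of round $t$, this event has probability at least $\epsilon-3\epsilon^2\ge0.7\epsilon$. Therefore
$$\sum_t\mathbb E[Q_t]\le\frac{\mathbb E[L]}{0.7\epsilon}.$$
The expected disutility is thus at most
$$\frac{(1+6\epsilon)(1+\epsilon)}{1-2\epsilon}\,\beta\,\mathbb E[L]\le(1+12\epsilon)\,\beta\,\mathbb E[L].$$
The theorem follows from (1). ∎

We prove Corollary 3.3 in Appendix B.

## 4 Prize-Collecting Problems

In a prize-collecting problem, $h(I)=c(J\setminus I)$. Selecting an element means paying its uncertain penalty, and the remaining elements are *served* at a cost given by a monotone function $c$ with $c(\emptyset)=0$. The function $c$ is *subadditive* if $c(A\cup B)\le c(A)+c(B)$.

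An algorithm for $c$ is an *LP-relative $\alpha$-approximation* if it serves every $U$ at cost at most $\alpha\hat c(\mathbf 1_U)$. Here $\hat c$ is monotone, convex and positively homogeneous, and $\hat c(\mathbf 1_U)\le c(U)$. We then use the relaxation $\hat h(z)=\hat c(\mathbf 1-z)$ and assume, as before, that its LP can be solved.

**Theorem 4.1.** *Prize-collecting Disutil-Min has the following polynomial-time strategies.*

*(a) An LP-relative $\alpha$-approximation for $c$ gives a $(1+O(\epsilon))\rho$-approximate strategy, where $\rho=1/(1-e^{-1/\alpha})$.*

*(b) If $c$ is subadditive, any $\alpha$-approximation algorithm for the Free-Info prize-collecting problem gives an $O(\alpha\log\log n)$-approximate strategy.*

**Corollary 4.2.** *Disutil-Min has a $2.55$-approximation for prize-collecting Steiner tree and Steiner forest. It has an $(\frac e{e-1}+\epsilon)$-approximation for monotone submodular service costs.*

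For the first claim, use the cut relaxation, where $\alpha=2$ [GW95]. For the second, use the Lovász extension, where $\alpha=1$. The ratio for Steiner tree in [GJSS19] is $3$.

### 4.1 Rounding with a Random Threshold

In Free-Info, the ratio $\rho$ comes from rounding at a random threshold, an idea of Goemans (see [HJ06]). Here the fractional solution changes as we inspect. We therefore lower the threshold gradually and stop at a random time.

**Proof of Theorem 4.1(a).** Let $Z=z(Y)$ and $\epsilon\le1/10$. Put $M=\lceil1/\epsilon\rceil$ and $\theta_k=k/(\rho M)$ for $1\le k\le M$. Draw $K$ uniformly from $\{1,\dots,M\}$. Run Screen$(\theta_k,\epsilon)$ for $k=M,M-1,\dots,K$, and then serve the set $U$ of unselected elements.

For the analysis, continue the calls down to $k=1$, and let $B_k$ be the set selected by call $k$. This full run is independent of $K$. Call $k$ is actually made with probability $k/M=\rho\theta_k$. By Lemma 3.6(a), the expected payments are at most
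$$\sum_k\rho\theta_k\cdot\frac1{\theta_k}\,\mathbb E\Big[\sum_{i\in B_k}Y_iZ_i\Big]\le\rho\,\mathbb E[Y\cdot Z].$$

After call $k$, Lemma 3.6(b) gives $\mathbb E[\mathbf 1-Z\mid\mathcal H]\ge(1-(1+\epsilon)\theta_k)\mathbf 1_U$. The properties of $\hat c$ then give
$$\hat c(\mathbf 1_U)\le\frac{\mathbb E[\hat c(\mathbf 1-Z)\mid\mathcal H]}{1-(1+\epsilon)\theta_k}.$$
Since $(1+\epsilon)/\rho<0.7$, the expected service cost is at most $\mathbb E[\hat h(Z)]$ times
$$\frac\alpha M\sum_{k=1}^M\frac1{1-(1+\epsilon)\theta_k}\le\alpha\rho\int_0^{1/\rho}\frac{d\theta}{1-\theta}+O(\alpha\epsilon)=\rho+O(\alpha\epsilon).$$
As $\alpha\le\rho$, the claim follows from (1). ∎

### 4.2 Using an Arbitrary Algorithm

Lemma 3.6 does not require $Z$ to be optimal, or even monotone in $Y$. So we can screen against the output of any algorithm.

**Proof of Theorem 4.1(b).** On input $y$, the given algorithm pays the penalties of a set $I(y)$ and serves the rest at cost $\kappa(y)$. If it is randomized, treat its seed as one more hidden coordinate. Put
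$$Z=\mathbf 1_{I(Y)},\qquad P_0=\mathbb E[Y\cdot Z],\qquad\Gamma=\mathbb E[\kappa(Y)].$$
By the first inequality in (1), $P_0+\Gamma\le\alpha\,\mathrm{OPT}$.

Let $\phi_k=2^{-2^k}$ and $K=\lceil\log_2\log_2(2n)\rceil$, so that $1/(2n)^2\le\phi_K\le1/(2n)$. We maintain the set $U$ of elements that are neither selected nor served. For $k=0,\dots,K$, do the following.

1. Run Screen$(\phi_k/2,\,1)$ on $U$.
2. Draw a profile $Y'$ from the posterior. If $k=K$, redraw it until $U\cap I(Y')=\emptyset$.
3. Serve $J\setminus I(Y')$ at cost $\kappa(Y')$.

At the end $U$ is empty. By subadditivity and monotonicity, the total spent in Step 3 is at least $h(T)$.

After Step 1, each $i\in U$ has $\Pr[i\in I(Y')\mid\mathcal H]\le\phi_k$, by Lemma 3.6(b). For $k<K$, the profile $Y'$ has the same unconditional law as $Y$, so Step 3 costs $\Gamma$ in expectation. For $k=K$, each draw is accepted with probability at least $1-n\phi_K\ge1/2$, so Step 3 costs at most $2\Gamma$.

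Let $P_k=\mathbb E[\sum_{i\in U}Y_iZ_i]$ at the start of round $k$. Given $\mathcal H$, the profiles $Y'$ and $Y$ are independent. Hence $P_{k+1}\le\phi_kP_k$. Since $\phi_{k+1}=\phi_k^2$, the ratio $P_k/\phi_k$ never increases. By Lemma 3.6(a), screening in round $k$ therefore costs at most $2P_k/\phi_k\le4P_0$.

The total is at most $4(K+1)P_0+(K+2)\Gamma\le4(K+1)\,\alpha\,\mathrm{OPT}$. ∎

## 5 Handling Commitment Constraints with Offline Schemes

We now consider Util-Max. As in the commitment result of [GJSS19], the systems are acyclic. Let $P\subseteq[0,1]^J$ be a down-closed polytope that contains the indicator vectors of $\mathcal F$ and over which we can optimize in polynomial time.

**Definition 5.1 (Monotone scheme).** A *monotone rule* is a map $\pi$ with $\pi(A)\subseteq A$ and $\pi(A)\in\mathcal F$, such that
$$\pi(B)\cap A\subseteq\pi(A)\qquad\text{whenever }A\subseteq B.$$
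A *$c$-balanced monotone scheme* takes $x\in P$ and draws, in polynomial time, an efficiently computable monotone rule $\pi$. It guarantees $\Pr[i\in\pi(R(x)\cup\{i\})]\ge c$ whenever $x_i>0$, where $R(x)$ is independent of $\pi$.

These are the monotone contention resolution schemes of [CVZ14], except that we require monotonicity for every outcome of the scheme's coins, rather than on average. The usual sample-and-delete schemes have this property. Any initial subsampling is counted in $c$. The rule sees its entire input and need not work online in any order.

**Theorem 5.2.** *If $P$ has a $c$-balanced monotone scheme, then Util-Max has a polynomial-time $21/c$-approximate strategy that respects commitment.*

**Corollary 5.3.**

*(a) Util-Max with commitment has a $168k$-approximation for constraints $A\mathbf 1_I\le\mathbf 1$, where $A$ has entries in $[0,1]$ and at most $k$ nonzero entries per column.*

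*(b) Suppose the set of elements that are advanced or selected must also lie in a downward-closed family $\mathcal F'$. If a relaxation $P'$ of $\mathcal F'$ has a $c'$-balanced monotone scheme, there is a $21/(cc')$-approximation.*

### 5.1 Upper Bounding the Optimum Utility

A *trial* for $i$ is a randomized strategy that touches only system $i$ and ends by selecting or discarding $i$. It *succeeds* if it selects $i$. We use the LP of [GJSS19, §5.1], whose variables are the probabilities of playing each state.

**Fact 5.4.** *In polynomial time one can find $x\in P$ and, for each $i$, a trial with success probability $x_i$ and expected utility $w_ix_i$, such that $w\cdot x\ge\mathrm{OPT}$.*

This also holds when each system offers a choice of actions [BLW25, CCD25], and so does Theorem 5.2.

We discard elements with $w_ix_i\le0$ and number the rest so that $w_1\ge\dots\ge w_n>0$. Suppose a strategy runs some of the trials, each at most once, and keeps the set $W$ of all successes. It respects commitment. Its expected utility is $\mathbb E[w(W)]$, because the decision to run a trial is independent of that trial's outcome. It remains to keep $W$ feasible and heavy.

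### 5.2 Running a Monotone Rule Online

Fix a monotone rule $\pi$ and trials with success probabilities $p$. For disjoint sets $W$ and $A$, define
$$\Psi(W,A)=\begin{cases}w\big(\pi(W\cup A)\cap A\big)&\text{if }W\subseteq\pi(W\cup A),\\-\infty&\text{otherwise.}\end{cases}$$
If $\Psi(W,A)$ is finite, then $W\in\mathcal F$. For $j\notin W\cup A$ we have
$$\Psi(W+j,A)\le\Psi(W,A),\tag{4}$$
$$\Psi(W,A+j)\le\max\{\Psi(W,A),\ w_j+\Psi(W+j,A)\}.\tag{5}$$
Inequality (4) is immediate from monotonicity. For (5), if $\pi(W\cup A+j)$ contains $j$, the left side equals the second term. Otherwise monotonicity bounds it by the first.

**Algorithm 3.** Simulate a sample $S$ distributed as $R(p)$. Put $A_j=S\cap\{j+1,\dots,n\}$ and $W_0=\emptyset$. For $j=1,\dots,n$, compute
$$D_j=\max\{0,\ w_j+\Psi(W_{j-1}+j,A_j)-\Psi(W_{j-1},A_j)\}.$$
If $D_j>0$, run the trial for $j$. Set $W_j=W_{j-1}+j$ if the trial is run and succeeds, and $W_j=W_{j-1}$ otherwise.

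**Lemma 5.5.** *The set $W_n$ is feasible. If $\mathbb E[w(\pi(R(p)))]\ge0.45\,w\cdot p$, then $\mathbb E[w(W_n)]\ge w\cdot p/10$.*

*Proof.* Let $S_j$ indicate that $j\in S$, and let $R_j$ indicate that the trial for $j$ would succeed. By (4), (5) and induction, $\Psi(W_{j-1},A_j)$ and $\Psi(W_j,A_j)$ are finite, and
$$w(W_j)+\Psi(W_j,A_j)\ge w(W_{j-1})+\Psi(W_{j-1},A_{j-1})+(R_j-S_j)D_j.$$
So $W_n$ is feasible, and summing over $j$ gives
$$w(W_n)\ge w(\pi(S))+\sum_j(R_j-S_j)D_j.\tag{6}$$

The variable $R_j$ is independent of $D_j$. The variable $S_j$ is not, because earlier decisions depended on the sample. We bound this dependence using mutual information, measured in nats.

Put $g_j=D_j/w_j$, which lies in $[0,1]$ by (4). Put $b_j=\Pr[D_j>0]\ge\mathbb E[g_j]$. Then
$$\mathrm{ALG}:=\mathbb E[w(W_n)]=\sum_jw_jp_jb_j.$$
The variable $g_j$ is a function of $(W_{j-1},A_j)$. Let $I_j$ be the mutual information between this pair and $S_j$.

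The Donsker–Varadhan inequality states that $\mathbb E_\mu[f]\le\mathrm{KL}(\mu\|\mu')+\ln\mathbb E_{\mu'}[e^f]$. Apply it to $f=\lambda S_jg_j$ for $\lambda>0$, with $\mu$ the joint law and $\mu'$ the product of the two marginals. Since $e^{\lambda g}\le1+(e^\lambda-1)g$ on $[0,1]$, we get
$$\lambda\,\mathbb E[S_jg_j]\le I_j+(e^\lambda-1)\,p_j\,\mathbb E[g_j].$$
Substitute this in (6), and use $\mathbb E[R_jg_j]=p_j\mathbb E[g_j]$ and $e^\lambda-1\ge\lambda$. This gives
$$\lambda\,\mathbb E[w(\pi(S))]\le\sum_jw_jI_j+(e^\lambda-1)\,\mathrm{ALG}.\tag{7}$$

Now fix $t$. For $j\le t$, the set $W_{j-1}$ is a function of $W_t$, and $S_j$ is independent of $A_j$. The chain rule gives
$$\sum_{j\le t}I_j\le\sum_{j\le t}I(S_j;W_t\mid A_j)\le I(S;W_t).$$
The sample $S$ is independent of $R=(R_1,\dots,R_n)$. So $I(S;W_t)\le I(S;W_t\mid R)$, which is at most the entropy of $W_t$ given $R$. Element $j$ is selected only if $R_j=1$, and then with probability $b_j$. Writing $\mathrm{ent}$ for the binary entropy function, we obtain
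$$\sum_{j\le t}I_j\le\sum_{j\le t}p_j\,\mathrm{ent}(b_j)\qquad\text{for every }t.$$

Because the weights are non-increasing, summation by parts and concavity give
$$\sum_jw_jI_j\le\sum_jw_jp_j\,\mathrm{ent}(b_j)\le(w\cdot p)\,\mathrm{ent}(b),\qquad\text{where }b=\frac{\mathrm{ALG}}{w\cdot p}.$$
With $\lambda=3/2$, inequality (7) becomes $0.675\le\mathrm{ent}(b)+3.482\,b$. The right side is less than $0.674$ for all $b\le1/10$. ∎

### 5.3 Rounding the LP

Lemma 5.5 needs a rule that keeps a constant fraction of its input. Monotonicity lets us reduce to this case at a constant loss.

**Lemma 5.6.** *For every monotone rule $\pi$ and every $p$, a polynomial-time strategy finds a feasible $W$ with $\mathbb E[w(W)]\ge\frac1{21}\mathbb E[w(\pi(R(p)))]$.*

*Proof.* For an integer $m\ge1$, let $s_j(m)=\Pr[j\in\pi(R(p/m)\cup\{j\})]$. The sets $A$ with $j\in\pi(A\cup\{j\})$ form a downward-closed family. The union of $m$ independent copies of $R(p/m)$ is stochastically dominated by $R(p)$, and it lies in this family only if each copy does. Hence
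$$s_j(1)\le s_j(m)^m.$$

Draw $m$ with probability $m2^{-m-1}$. By sampling, find a set $J_m$ that contains every $j$ with $s_j(m)\ge1/2$ and no $j$ with $s_j(m)<0.45$. This succeeds with probability at least $0.99$.

Run Algorithm 3 on $J_m$, thinning each trial so that it is started only with probability $1/m$. Removing the elements outside $J_m$ only helps those inside. So Lemma 5.5 applies and gives expected weight at least $\frac1{10m}\sum_{j\in J_m}w_jp_j$.

When the sampling succeeds, $j\in J_m$ whenever $2^{-m}\le s_j(1)$. Averaging over $m$, the coefficient of $w_jp_j$ is at least
$$\frac{0.99}{10}\sum_{m\ge1:\ 2^{-m}\le s_j(1)}2^{-m-1}\ \ge\ \frac{0.99}{20}\,s_j(1)\ \ge\ \frac{s_j(1)}{21}.$$
Finally, $\sum_jw_jp_js_j(1)=\mathbb E[w(\pi(R(p)))]$. ∎

**Proof of Theorem 5.2.** Take $x$ and the trials from Fact 5.4, draw $\pi$ from the scheme, and apply Lemma 5.6 with $p=x$. The expected utility is at least $\frac c{21}\,w\cdot x\ge\frac c{21}\,\mathrm{OPT}$. ∎

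We prove Corollary 5.3 in Appendix B.

## 6 Related Work

The model originates in Weitzman's Pandora's box problem [Wei79] and the Markovian jobs of Dumitriu, Tetali and Winkler [DTW03]. Surrogate costs were developed in [KWW16, Sin18, GJSS19]. Chawla, Christou, Harlev and Scully [CCHS26] extend them to systems with actions, for matroids and other constraints with frugal algorithms. Bowers, Lindgren and Waggoner [BLW25] and Chawla, Christou and Dang [CCD25] round an LP in the maximization setting using prophet inequalities. The latter note that their framework gives no results for minimization.

Randomized rounding is due to Raghavan and Thompson [RT87], and threshold rounding for prize-collecting problems to Bienstock et al. [BGSW93]. Our threshold strategies are ascending clock auctions, whose Bayesian welfare guarantees were studied by Feldman et al. [FGGS22]. The test on all prefixes in Algorithm 1 is in the spirit of ironing [HL10]. Buying the solution of a sampled instance follows boosted sampling [GPRS04]. Doubly exponential scales were used for subadditive prophet inequalities in [DKL20].

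Gupta and Nagarajan [GN13] solve stochastic probing using *ordered* contention resolution schemes, and [GJSS19] use the *online* schemes of [FSZ16]. Theorem 5.2 needs neither property. Zhao [Zha25] constructs schemes with a preselected order for matroids.

Using a sample as a stand-in for the future, and controlling the resulting overfitting, goes back to Rubinstein [Rub16]. Treating heavy elements first is the principle of Rubinstein and Singla [RS26]. Zhang [Zha26] proves an $O(\log n/\log\log n)$ free-order prophet inequality for general downward-closed constraints. Algorithm 3 prices an element by the weight it displaces, as in [KW12]. Its analysis uses the mutual-information bounds of Russo and Zou [RZ16].

Our results leave several questions open. Theorem 3.2 does not cover dependent rounding, or repairs that buy further uncertain elements. In particular, it gives no useful guarantee for Singla's shortest-path problem. We also do not know whether the $\log\log n$ factor in Theorem 4.1(b) is necessary.

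## A Estimation by Sampling

The strategies of §§3–4 need three kinds of estimates, all obtained from posterior samples.

- Each $a_i(u)$ is the mean of a $[0,1]$-valued variable and is needed to inverse-polynomial additive accuracy.
- For $Q$, take the empirical $(1-3\epsilon/2)$-quantile of $\Lambda$. It meets both requirements if the empirical distribution function is within $\epsilon/2$ of the true one.
- For $q_i$, estimate $\beta x_i$ within $\epsilon^4/(2n)$, subtract $\epsilon^4/(2n)$, and replace a negative result by $0$. Conditioning on $G$ is done by rejection, since $\Pr[G\mid\mathcal H]\ge0.8$.

For any $N'$, polynomially many samples make all the estimates accurate except with probability $2^{-N'}$. Our analysis applies to the ideal strategy in which inaccurate estimates are replaced by exact values. The real and ideal strategies differ only on this exceptional event.

The two loops that repeat until success are cut off after $N'$ iterations, at which point we select all remaining elements. A cutoff occurs with probability at most $2^{-N'}$. In terms of surrogate costs, the cost of any run is at most exponential in the input size. Taking $N'$ to be $N$ plus a suitable polynomial makes the additional expected cost at most $2^{-N}$.

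## B Proofs of the Corollaries

**Proof of Corollary 3.3.** In each case, use the standard covering polytope, with $H=0$ on acceptable sets and $H=\infty$ otherwise.

*Set cover.* With $\beta=f$, every item lies in a set with $\beta x_i\ge1$, so $\eta=0$. With $\beta=\ln(m/\epsilon^2)$, each item is uncovered with probability at most $e^{-\beta}$, so $\eta\le\epsilon^2$.

*Exact connectivity.* Every cut has $x$-value at least $k$. For each integer $j\ge1$, at most $\nu^{2j}$ cuts have value at most $jk$ [Kar99]. Take $\beta=16\ln\nu+40$.

Consider a cut of value $\lambda$, and let $j=\lceil\lambda/k\rceil$. Suppose it has $d$ edges with $\beta x_e\ge1$. If $d\ge k$, the cut is satisfied. Otherwise $\lambda-d\ge\max\{k-d,\ j/2\}$, and the number of other sampled edges in the cut has mean at least $\beta(\lambda-d)$. By a Chernoff bound, this number is less than $k-d$ with probability at most $e^{-\beta j/8}$. Hence
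$$\eta\le\sum_{j\ge1}\nu^{2j}e^{-\beta j/8}=\sum_{j\ge1}e^{-5j}<\frac1{100},$$
and Theorem 3.2 applies with $\epsilon=1/10$.

*Approximate connectivity.* Take $\beta=1$. Karger's sampling theorem [Kar99] says that if every cut has expected size at least $k\ge C\epsilon^{-2}\log(\nu/\epsilon)$, then with probability at least $1-\epsilon^2$ every cut of $R(x)$ has at least $1-\epsilon$ times its expected size. Let $H=0$ on $(1-\epsilon)k$-edge-connected subgraphs. The proof of Theorem 3.2 uses $H\ge h$ only to evaluate the output, so its cost bound holds unchanged. ∎

**Proof of Corollary 5.3.** For (a), we use a variant of the deletion rule of [BKNS10]. First keep each element with probability $1/(4k)$, using coins fixed in advance. Then delete $j$ if, in some row where $j$ has a nonzero entry, the *other* kept elements have total size more than $1/2$.

This rule is monotone. It is also feasible. If a row has a kept element of size more than $1/2$, all its other elements are deleted. Otherwise, any survivor in the row certifies that the row's total size is at most $1$.

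By Markov's inequality, a given row deletes $j$ with probability at most $1/(2k)$. The scheme is therefore $1/(8k)$-balanced, and Theorem 5.2 gives the ratio $168k$.

For (b), let $y_i$ be the probability that the trial for $i$ starts at all. This is linear in the variables of the LP, and we add the constraint $y\in P'$. Draw rules $\pi$ for $x$ and $\pi'$ for $y$ independently, and simulate $V=R(y)$.

Apply Lemma 5.6 to the elements of $\pi'(V)$, with each trial conditioned to start. The trial for $i$ then succeeds with probability $x_i/y_i$, and only elements of $\pi'(V)\in\mathcal F'$ are touched.

Let $R\subseteq V$ keep each $i$ with probability $x_i/y_i$, so that $R$ is distributed as $R(x)$. By Lemma 5.6 and monotonicity, the utility is at least
$$\frac1{21}\sum_iw_i\,\Pr\big[i\in\pi(R)\text{ and }i\in\pi'(V)\big].$$

Condition on $i\in R$ and fix both rules. Each other element is independently outside $V$, in $V\setminus R$, or in $R$, and both events are decreasing in this order. By Harris's inequality they are positively correlated. Averaging over the independent rules shows that the $i$-th probability is at least $cc'x_i$. The utility is therefore at least $\frac{cc'}{21}\,\mathrm{OPT}$. ∎
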